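\documentclass[12pt, twoside, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=1.2in, right=1.2in, bottom=1.3in, top=1.3in]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\taisle}[1]{\langle #1\rangle^{\leq 0}_{\otimes}}
\newcommand{\tideal}[1]{\langle #1\rangle_{\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
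\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Valuations and tensor t-structures]{A valuative classification of compactly generated tensor t-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a spectral space of integer-valued valuations to a tensor triangulated category with a chosen connective part. Suppose the category and its connective part are generated by a group of invertible objects, or admit a fibre functor to such a category. We prove that a compact object lies in a compactly generated tensor aisle if and only if it lies in the associated thick ideal and is bounded by the aisle at every valuation. This gives a complete classification of compactly generated tensor t-structures in terms of thick ideals and valuations, with no Noetherian or connectivity hypothesis. It applies to every commutative ring spectrum. There the valuations come from maps to coconnective fields, and in characteristic zero from maps to ordinary fields.
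\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hopkins \cite{Hop87}, Neeman \cite{Nee92} and Thomason \cite{Tho97} showed that supports decide when one perfect complex lies in the thick tensor ideal generated by another. Balmer \cite{Bal05} removed the scheme from this statement. Every rigid tensor triangulated category has a spectrum, and its Thomason subsets classify the thick ideals.

For t-structures \cite{BBD}, the first step of this development has been carried out. Stanley \cite{Sta10} showed that $\mathbf D(\Z)$ already has a proper class of t-structures, so one restricts to the compactly generated ones. These were classified by filtrations of supports for Noetherian rings by Alonso, Jerem\'ias and Saor\'in \cite{AJS10}, and for all commutative rings by Hrbek \cite{Hrb20}. Dubey and Sahoo \cite{DS23} defined tensor t-structures on an arbitrary tensor triangulated category and classified the compactly generated ones on a Noetherian scheme. Herbera, Hrbek and Le Gros \cite{HHL26} gave another proof; see their introduction for further developments, including Lank's extension to stacks. These arguments use commutative algebra at the points of a space that is known in advance. For a cochain algebra, or a ring spectrum with homotopy in both positive and negative degrees, it is not clear what the space should be.

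In this article we construct the space and prove the classification. Let $\T$ be rigidly compactly generated, with compact objects $\K$ and a chosen connective part $\K^{\leq0}$. A \emph{valuation} is a function $s\colon\K\to\Z\cup\{-\infty\}$ with the formal properties of
\[ M\longmapsto \sup\{n\mid H^n(M\otimes^{\mathbf L} k(x))\neq0\}; \]
in particular $s(M\otimes N)=s(M)+s(N)$. We call $\T$ \emph{cellular} if $\K^{\leq0}$ is generated by a group of invertible objects. We call it \emph{locally cellular} if it has a t-exact tensor functor to a cellular category that is faithful on the heart. This includes every category generated by its unit, the derived category of a Noetherian scheme, and the representations of an affine group scheme in any characteristic.

\begin{theorem}
Let $\T$ be locally cellular, $\cS\subset\K$ and $M\in\K$. Then $M$ lies in the tensor aisle generated by $\cS$ if and only if it lies in the thick ideal generated by $\cS$ and $s(M)\leq\sup_{N\in\cS}s(N)$ for every valuation $s$.
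\emph{(See Theorem \ref{criterion}.)}
\end{theorem}

\begin{theorem}
If $\T$ is locally cellular, the valuations form a spectral space $\Val(\T)$. The compactly generated tensor t-structures on $\T$ correspond bijectively to the compatible pairs consisting of a thick ideal of $\K$ and a Thomason filtration of $\Val(\T)$.
\emph{(See Theorem \ref{classification} and Corollary \ref{level}.)}
\end{theorem}

Thus $\Val(\T)$ carries exactly the information about t-structures that the Balmer spectrum misses. For a scheme the two spaces agree, which is why a single filtration suffices in \cite{DS23}. In general they differ: for representations of a finite group, $\Val(\T)$ is one point. A precursor of this two-part answer is Bousfield's theorem that the nullity class of a finite $p$-torsion suspension is determined by its type and its connectivity \cite{Bou94}.

For ring spectra the valuations have a concrete description. A \emph{coconnective field} is an $\mathbb E_\infty$-ring $B$ such that $\pi_0B$ is a field and $\pi_nB=0$ for $n>0$.

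\begin{theorem}
Let $A$ be any $\mathbb E_\infty$-ring. The valuations of $\Mod_A$ are the functions $M\mapsto\sup\{n\mid\pi_n(M^\vee\otimes_AB)\neq0\}$, where $A\to B$ is a map to a coconnective field. If $A$ is a $\Q$-algebra, one can take $B$ to be an ordinary field.
\emph{(See Theorem \ref{fields}.)}
\end{theorem}

The proof of the first theorem uses neither Koszul complexes nor tensor nilpotence. If $M$ is not in the aisle, a shift of $M$ maps nontrivially to a simple object $\Sigma$ of the heart, and $\Sigma$ defines a valuation. We then compute the highest shift of $M\otimes N$ that maps to $\Sigma$ in two ways, by dualizing $M$ and by dualizing $N$.

Section \ref{prelim} fixes the setting. In Section \ref{valuations} we define valuations and construct them from simple objects. Section \ref{crit} contains the valuative criterion, together with an example showing that some hypothesis on $\K^{\leq0}$ is needed. We prove the classification in Section \ref{class}. The last section treats ring spectra and examples. It also proves the telescope conjecture for tensor t-structures, in the sense of \cite{HN21,DS23}, for $\mathbf K(\mathrm{Inj}\,kG)$ with $G$ a finite group.

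\section{Preliminaries}\label{prelim}

\subsection*{Convention}
Throughout, $\T$ is a presentably symmetric monoidal stable $\infty$-category that is compactly generated and whose compact objects are exactly the dualizable ones. We write $\K$ for the compact objects, $\one$ for the unit and $M^\vee$ for the dual of $M$. Morphism groups are taken in the homotopy category, and t-structures are indexed cohomologically.

\subsection{Compactly generated aisles}
A \emph{thick preaisle} is a full subcategory containing $0$ and closed under $[1]$, extensions and direct summands. For an aisle $\U$ we write $\U^\perp$ for the coaisle and $H^i_\U$ for the cohomology functors, with values in the heart $\U\cap\U^\perp[1]$. We use the following standard facts; see \cite[Theorem A.7]{KN13}, \cite[Theorem 4.5]{SP16} and \cite[1.3.5.23, 1.4.4.11]{HA}.

\begin{proposition}\label{facts}
Every set $\cS\subset\K$ is contained in a smallest aisle $\U$, and the following hold.
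\begin{itemize}
\item[(1)] $\U\cap\K$ is the thick preaisle generated by $\cS$. Every object of $\U$ is a filtered colimit of objects of $\U\cap\K$.
\item[(2)] The truncation functors preserve filtered colimits, and the heart is a Grothendieck category.
\end{itemize}
\end{proposition}

\begin{lemma}\label{nakayama}
Let $\U$ be a compactly generated aisle and let $M\in\U$ be compact, with $M\notin\U[1]$. Then a directed union of proper subobjects of $H^0_\U M$ is proper, and $H^0_\U M$ has a simple quotient.
\end{lemma}

\begin{proof}
The object $H^0_\U M$ is nonzero. It is finitely presented, because it corepresents $\Hom(M,-)$ on the heart. This gives the first claim, and Zorn's lemma gives the second.
\end{proof}

\subsection{Tensor aisles}
We assume that $\T$ comes with a \emph{connective part}. By this we mean a thick preaisle $\K^{\leq0}\subset\K$ such that
\[ \one\in\K^{\leq0},\qquad \K^{\leq0}\otimes\K^{\leq0}\subset\K^{\leq0},\qquad \K=\bigcup_{n}\K^{\leq n}, \]
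where $\K^{\leq n}=\K^{\leq0}[-n]$. It generates the \emph{standard} t-structure $(\T^{\leq0},\T^{\geq0})$. The symbols $H^i$ and $\tau$ without a subscript refer to this t-structure, and $\T^\heartsuit$ denotes its heart.

Following \cite{DS23}, an aisle $\U$ is a \emph{$\otimes$-aisle} if $\T^{\leq0}\otimes\U\subset\U$. The corresponding t-structure is then a \emph{tensor t-structure}. For $\cS\subset\K$, let $\taisle{\cS}$ be the aisle generated by $\K^{\leq0}\otimes\cS$. It is the smallest $\otimes$-aisle containing $\cS$. Let $\tideal{\cS}$ be the thick ideal of $\K$ generated by $\cS$. Part (1) of the next lemma also appears in \cite[\S1]{HHL26}.

\begin{lemma}\label{basic}
Let $\U=\taisle{\cS}$.
\begin{itemize}
\item[(1)] An object $X$ lies in $\U^\perp$ if and only if $N^\vee\otimes X\in\T^{>0}$ for all $N\in\cS$. In that case the same holds for all $N\in\U\cap\K$.
\item[(2)] A compact object $M$ lies in $\tideal{\cS}$ if and only if $M[n]\in\U$ for some $n$.
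\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from $\Hom(Q\otimes N,X)=\Hom(Q,N^\vee\otimes X)$ for $Q\in\K^{\leq0}$. For (2), the compact objects with a shift in $\U$ form a thick ideal containing $\cS$. Conversely, $\U\cap\K\subset\tideal{\cS}$ by Proposition \ref{facts}.
\end{proof}

\begin{definition}
We call $\T$ \emph{cellular} if $\K^{\leq0}$ is the thick preaisle generated by a subgroup $\Lambda$ of the Picard group of $\K$. A \emph{fibre functor} is a t-exact, colimit preserving, symmetric monoidal functor $\omega\colon\T\to\T'$ to a cellular category that kills no nonzero object of $\T^\heartsuit$. We call $\T$ \emph{locally cellular} if it has a fibre functor.
\end{definition}

Any group of invertible objects that generates $\K$ as a thick subcategory defines a connective part for which $\T$ is cellular. The identity of a cellular category is a fibre functor. We do not assume that the standard t-structure is nondegenerate, that $\one$ is projective, or that $\omega$ is conservative.

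\section{Valuations}\label{valuations}

\subsection{Definition and first properties}

\begin{definition}
A \emph{valuation} of $\T$ is a function $s$ from isomorphism classes in $\K$ to $\Z\cup\{-\infty\}$ satisfying the following conditions:
\begin{itemize}
\item[(v1)] $s(M[1])=s(M)-1$ and $s(M\oplus N)=\max\{s(M),s(N)\}$;
\item[(v2)] $s(M)\leq\max\{s(M'),s(M'')\}$ for every triangle $M'\to M\to M''\to M'[1]$;
\item[(v3)] $s(\one)=0$ and $s(M\otimes N)=s(M)+s(N)$;
\item[(v4)] $s(M)\leq0$ for $M\in\K^{\leq0}$.
\end{itemize}
We write $\Val(\T)$ for the set of valuations, and put
\[ \Supp^{\geq i}(M)=\{s\in\Val(\T)\mid s(M)\geq i\}. \]
\end{definition}

Give $\Z\cup\{-\infty\}$ the order topology. We call the topology of pointwise convergence on $\Val(\T)$ the \emph{patch topology}. The axioms are closed conditions, and for $M\in\K^{\leq n}$ the value $s(M)$ lies in the compact set $[-\infty,n]$. Hence the patch topology is compact Hausdorff. Each $\Supp^{\geq i}(M)$ is open and closed in it.

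\begin{lemma}\label{unique}
Suppose the standard t-structure restricts to a bounded t-structure on $\K$ whose heart is closed under duals and contains $\one$ as a simple object. Then every valuation is given by $s(M)=\sup\{n\mid H^nM\neq0\}$.
\end{lemma}

\begin{proof}
Let $P$ be a nonzero object of this heart. The evaluation $P^\vee\otimes P\to\one$ is nonzero, hence surjective on $H^0$, so its cone lies in $\K^{\leq-1}$. By (v2) we get $s(P^\vee)+s(P)\geq0$. Both terms are at most $0$, so $s(P)=0$. If $H^nM$ is the top nonzero cohomology of $M$, apply (v2) to the triangle $\tau^{<n}M\to M\to H^nM[-n]$ and to its rotation.
\end{proof}

\subsection{The valuation of a simple object}
In this subsection $\T$ is cellular, $\U$ is a compactly generated $\otimes$-aisle, and $\Sigma$ is a simple object in the heart of $\U$. Tensoring with $L\in\Lambda$ is an equivalence that is t-exact for $\U$. In particular $L\otimes\Sigma$ is simple.

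Let $\C\subset\T$ consist of the objects that are bounded for the t-structure of $\U$ and whose cohomologies have finite length, with composition factors of the form $L\otimes\Sigma$. This is a thick subcategory stable under $\Lambda$, so $\K\otimes\C\subset\C$. For $X\in\C$, let $\inf X$ and $\sup X$ be the infimum and the supremum of $\{i\mid H^i_\U X\neq0\}$. If $M$ is a compact object with a shift in $\U$, put
\[ h(M,X)=\sup\{n\mid \Hom(L\otimes M[n],X)\neq0\text{ for some }L\in\Lambda\}\in\Z\cup\{-\infty\}. \]

\begin{lemma}\label{lowest}
For $M$ as above, $X\in\C$ and $Q\in\K$, we have
\begin{itemize}
\item[(1)] $h(M,X)=h(M,\Sigma)-\inf X$;
\item[(2)] $\inf(Q\otimes X)=\inf(Q\otimes\Sigma)+\inf X$;
\item[(3)] $\sup(Q\otimes\Sigma)=-\inf(Q^\vee\otimes\Sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) and (2) we may assume $X\neq0$ and $\inf X=0$. Put $a=h(M,\Sigma)$ and $b=\inf(Q\otimes\Sigma)$. The object $X$ is a finite extension of objects $L\otimes\Sigma[-j]$ with $j\geq0$. Hence $h(M,X)\leq a$ and $\inf(Q\otimes X)\geq b$. This settles (1) if $a=-\infty$, and (2) if $b=+\infty$.

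A simple subobject of $H^0_\U X$ gives a triangle
\[ L\otimes\Sigma\to X\to X'\to L\otimes\Sigma[1] \]
with $X'\in\C$ and $\inf X'\geq0$. The two inequalities apply to $X'$ as well. If $a$ is finite, then $\Hom(L'\otimes M[a],X'[-1])=0$ for all $L'\in\Lambda$. So $\Hom(L'\otimes M[a],L\otimes\Sigma)$ embeds in $\Hom(L'\otimes M[a],X)$, which proves (1). If $b$ is finite, then $H^{b-1}_\U(Q\otimes X')=0$. So $H^b_\U(Q\otimes L\otimes\Sigma)$ embeds in $H^b_\U(Q\otimes X)$, which proves (2).

For any $Y\in\C$ we have
\begin{align*}
\sup Y&=\sup\{n\mid\Hom(Y[n],L\otimes\Sigma)\neq0\text{ for some }L\in\Lambda\},\\
-\inf Y&=\sup\{n\mid\Hom(L\otimes\Sigma[n],Y)\neq0\text{ for some }L\in\Lambda\}.
\end{align*}
Now (3) follows from $\Hom(Q\otimes\Sigma[n],L\otimes\Sigma)=\Hom(L^{-1}\otimes\Sigma[n],Q^\vee\otimes\Sigma)$.
\end{proof}

\begin{proposition}\label{simple}
The function $s_\Sigma(Q)=\sup(Q\otimes\Sigma)$ is a valuation. For every compact $M$ with a shift in $\U$ and every $Q\in\K$,
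\[ h(M\otimes Q,\Sigma)=h(M,\Sigma)+s_\Sigma(Q). \]
\end{proposition}

\begin{proof}
Conditions (v1) and (v2) are clear, and (v4) holds because $\U$ is a $\otimes$-aisle. Parts (2) and (3) of Lemma \ref{lowest} give (v3). Since $h(M\otimes Q,\Sigma)=h(M,Q^\vee\otimes\Sigma)$, the formula follows from parts (1) and (3).
\end{proof}

\section{The valuative criterion}\label{crit}

A fibre functor $\omega\colon\T\to\T'$ preserves dualizable objects, so it induces a map $\omega^*\colon\Val(\T')\to\Val(\T)$. The following theorem generalizes \cite[Lemma 4.9]{DS23}.

\begin{theorem}\label{criterion}
Let $\omega\colon\T\to\T'$ be a fibre functor, $\cS\subset\K$ and $M\in\K$. The following are equivalent:
\begin{itemize}
\item[(1)] $M\in\taisle{\cS}$.
\item[(2)] $M\in\tideal{\cS}$, and $s(M)\leq\sup_{N\in\cS}s(N)$ for all $s\in\Val(\T)$.
\item[(3)] $M\in\tideal{\cS}$, and this inequality holds for all $s$ in the image of $\omega^*$.
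\end{itemize}
\end{theorem}

\begin{proof}
Put $\U=\taisle{\cS}$. For any $c\in\Z\cup\{\pm\infty\}$, the compact objects $Q$ with $s(Q)\leq c$ form a thick preaisle stable under tensoring with $\K^{\leq0}$. By Proposition \ref{facts} this gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial.

We first prove (2)$\Rightarrow$(1) when $\T$ is cellular. Suppose $M\notin\U$. By Lemma \ref{basic} there is a least $n\geq1$ with $M[n]\in\U$. Lemma \ref{nakayama} gives a nonzero map from $M[n]$ to a simple object $\Sigma$ in the heart of $\U$. Put $s=s_\Sigma$. Then $h(M,\Sigma)$ is an integer $\geq1$. Moreover $M^\vee\otimes\Sigma\neq0$, so $s(M)$ is finite by Lemma \ref{lowest}(3).

Let $N\in\cS$. Since $N\in\U$, we have $h(N,\Sigma)\leq0$. Both $M$ and $N$ have a shift in $\U$, so Proposition \ref{simple} applies in two ways:
\[ h(M,\Sigma)+s(N)=h(M\otimes N,\Sigma)=h(N,\Sigma)+s(M). \]
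Therefore $s(N)\leq s(M)-1$ for all $N\in\cS$. This contradicts (2).

Now we prove (3)$\Rightarrow$(1) in general. By the cellular case, $\omega M$ lies in $\U'=\taisle{\omega\cS}$. Let $X\in\U^\perp$. By Lemma \ref{basic}(1) and t-exactness, $\omega X\in\U'^\perp$. The same lemma then gives $\omega(M^\vee\otimes X)\in\T'^{>0}$. As $\omega$ kills no nonzero object of the heart, $H^i(M^\vee\otimes X)=0$ for $i\leq0$. On the other hand, $M[n]\in\U$ for some $n$, so $M^\vee\otimes X\in\T^{>-n}$. Together these give $M^\vee\otimes X\in\T^{>0}$, and so $\Hom(M,X)=0$. Hence $M\in{}^\perp(\U^\perp)=\U$.
\end{proof}

\begin{remark}
The criterion fails for general connective parts. On $\mathbb P^1$, let $\K^{\leq0}$ be generated by the $\CO(n)$ with $n\geq0$. The sequences $0\to\CO(-n)\to\CO^2\to\CO(n)\to0$ show that $\CO(-n)[1]\in\K^{\leq0}$. So every valuation satisfies $n\,s(\CO(-1))\leq1$ for all $n\geq1$, and hence $s(\CO(-1))\leq0=s(\CO)$. Yet $\CO(-1)\notin\taisle{\CO}$, because $\Hom(\CO(n)[j],\CO(-1))=0$ for all $n,j\geq0$.
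\end{remark}

The next two results show that we have constructed all valuations.

\begin{proposition}\label{onto}
For every fibre functor $\omega$, the map $\omega^*$ is surjective.
\end{proposition}

\begin{proof}
The map is continuous for the patch topologies, so its image is closed. We show that it is dense. Let $s\in\Val(\T)$ and $\mathcal P=\{N\in\K\mid s(N)\leq0\}$. Take $M_1,\dots,M_r$ with $s(M_j)=0$, and let $M$ be their tensor product. Then $M\notin\taisle{\mathcal P[1]}$, while $\tideal{\mathcal P[1]}=\K$. By Theorem \ref{criterion} there is $s'$ in the image with $s'(N)\leq s'(M)$ for all $N\in\mathcal P$.

Since $\mathcal P$ is closed under tensor powers, this forces $s'\leq0$ on $\mathcal P$. Hence $s'\leq s$ on $\K$. Taking $N=\one$ gives $s'(M)\geq0$, so $s'(M_j)=0$ for all $j$. Thus $s'$ agrees with $s$ on all shifts of the $M_j$, and on all objects where $s=-\infty$. This proves density.
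\end{proof}

For a valuation $s$, let $\U_s$ be the aisle generated by $\{M\in\K\mid s(M)\leq0\}$. These are exactly its compact objects. We have $\T^{\leq0}\subset\U_s$ and $\U_s\otimes\U_s\subset\U_s$. Write $H^i_s$ for its cohomology functors. By Lemma \ref{nakayama} we can choose a simple quotient $\Sigma_s$ of $H^0_s\one$. We call it a \emph{residue object} of $s$.

\begin{proposition}\label{residue}
If $\T$ is cellular, then $s=s_{\Sigma_s}$ for every valuation $s$.
\end{proposition}

\begin{proof}
If $s(M)\leq0$, then $M\otimes\Sigma_s\in\U_s$. Hence $s_{\Sigma_s}\leq s$. It remains to show that $H^0_s(M\otimes\Sigma_s)\neq0$ when $s(M)=0$.

The fibre of $\one\to\Sigma_s$ lies in $\U_s$, so it is a filtered colimit of compact objects $P_\alpha\in\U_s$. Then $\Sigma_s$ is the colimit of the cones $E_\alpha$ of the maps $P_\alpha\to\one$. Each $E_\alpha$ lies in $\U_s$ and maps nontrivially to $\Sigma_s$, so $s(E_\alpha)=0$. Thus $s(M\otimes E_\alpha)=0$, and the objects $H^0_s(M\otimes E_\alpha)$ form a filtered system of nonzero quotients of $H^0_sM$. Their colimit $H^0_s(M\otimes\Sigma_s)$ is nonzero by Lemma \ref{nakayama}.
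\end{proof}

\section{The classification theorem}\label{class}

\subsection{Valuations and cohomological supports}
For $E\in\K^{\leq0}$, put
\[ V(E)=\Supp^{\geq0}(E)=\{s\mid s(E)=0\}. \]
To realize a prescribed filtration we need to know that every $\Supp^{\geq m}(M)$ has this form. Over a ring one would use ideals of minors. Here we use the annihilator of the map $M\to\tau^{\geq m}M$.

Let $\T$ be cellular and fix a valuation $s$. For $X\in\bigcup_n\T^{\leq n}$, put
\[ \delta(X)=\inf\{n\mid X\otimes\Sigma_s\in\U_s[-n]\}. \]
This function satisfies (v1) and (v2), is at most $n$ on $\T^{\leq n}$, and extends $s$ by Proposition \ref{residue}. We also have
\begin{equation}\label{drop}
\delta(X\otimes Y)\leq\delta(Y)-1\qquad\text{if }X\in\T^{\leq0}\text{ and }\delta(X)<0.
\end{equation}
To see this, it suffices to show that $Y\otimes\Sigma_s\in\U_s$ implies $X\otimes Y\otimes\Sigma_s\in\U_s[1]$. Write $Y$ as a filtered colimit of compact objects. Then $H^0_s(Y\otimes\Sigma_s)$ is a filtered colimit of finite extensions of objects $L\otimes\Sigma_s$. So its tensor product with $X$ lies in $\U_s[1]$. Since also $X\otimes\U_s[1]\subset\U_s[1]$, the claim follows.

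Let $\N_s$ consist of the objects $F\in\T^\heartsuit$ such that $\delta(F')=-\infty$ for every subobject $F'\subset F$. This class is closed under subobjects, quotients, extensions, directed unions and tensoring with $\Lambda$. Hence
\[ \T_{\N_s}=\{X\in\T\mid H^iX\in\N_s\text{ for all }i\} \]
is a localizing subcategory stable under $\Lambda$, and so it is a tensor ideal.

We say that $F\in\T^\heartsuit$ is \emph{finite} if it has a finite filtration whose factors are quotients of objects $H^0L$ with $L\in\Lambda$. Finite objects are closed under quotients and extensions. Therefore $H^0E$ is finite for every $E\in\K^{\leq0}$.

\begin{lemma}\label{finite}
If $F$ is finite and $\delta(F)<0$, then $F\in\N_s$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is a quotient of $H^0L$. After twisting we may assume $L=\one$. The fibre $P$ of $\one\to F$ lies in $\T^{\leq0}$. The map $P\to P\otimes F$ is surjective on $H^0$, and its composite with $P\otimes F\to F$ is zero. So $P\otimes F\to F$ is zero, and hence $P\otimes F'\to F'$ is zero for every $F'\subset F$. Thus $F'$ is a direct summand of $F\otimes F'$. By \eqref{drop} we get $\delta(F')\leq\delta(F')-1$, so $\delta(F')=-\infty$.

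In general, take an exact sequence $0\to F_1\to F\to F_2\to0$ in which $F_2$ is a quotient of some $H^0L$ and $F_1$ has a shorter filtration. Then $\delta(F_2)\leq\max\{\delta(F),-1\}<0$, so $F_2\in\N_s$. It follows that $\delta(F_1)<0$, and we conclude by induction.
\end{proof}

An \emph{$m$-reduction} of $M\in\K$ is a map $P\to\one$, with $P\in\K^{\leq0}$, such that $P\otimes M\to M$ factors through an object of $\K^{\leq m-1}$. Its cone lies in $\K^{\leq0}$.

\begin{lemma}\label{reduction}
Let $\omega\colon\T\to\T'$ be a fibre functor, where $\T$ need not be cellular. Let $s\in\Val(\T')$ and $M\in\K$.
\begin{itemize}
\item[(1)] If $M$ has an $m$-reduction whose cone $E$ satisfies $s(\omega E)<0$, then $s(\omega M)<m$.
\item[(2)] If $H^i(\omega M)\in\N_s$ for all $i\geq m$, then $M$ has such an $m$-reduction.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose $n=s(\omega M)\geq m$, and apply $H^n_s(\omega(-)\otimes\Sigma_s)$ to $P\otimes M\to M$. The resulting map has nonzero target. It is surjective because $s(\omega(E\otimes M))<n$. It is also zero, because $P\otimes M\to M$ factors through $\K^{\leq m-1}$. This is a contradiction.

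(2) Put $Y=M^\vee\otimes\tau^{\geq m}M$. Since $\omega$ is t-exact and $\T'_{\N_s}$ is an ideal, $\omega Y\in\T'_{\N_s}$. Let $W$ be the fibre of the map $\one\to Y$ adjoint to $M\to\tau^{\geq m}M$. Let $E_\infty$ be the cone of $\tau^{\leq0}W\to\one$. Then $E_\infty\in\T^{\leq0}$, and $H^0E_\infty$ is a subobject of $H^0Y$. So $H^0(\omega E_\infty)\in\N_s$, which gives $\delta(\omega E_\infty)<0$.

Write $\tau^{\leq0}W$ as a filtered colimit of objects $P_\alpha\in\K^{\leq0}$, and let $E_\alpha$ be the cone of $P_\alpha\to\one$. The objects $H^0_s(\omega E_\alpha\otimes\Sigma_s)$ form a filtered system of quotients of the simple object $\Sigma_s$, with colimit zero. Hence one of them is zero, that is, $s(\omega E_\alpha)<0$ for some $\alpha$. The composite $P_\alpha\to\one\to Y$ vanishes, so $P_\alpha\otimes M\to M$ factors through $\tau^{<m}M$. By compactness and Proposition \ref{facts}, it factors through an object of $\K^{\leq m-1}$.
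\end{proof}

\begin{lemma}\label{cohomological}
Let $\T$ be cellular. For $s\in\Val(\T)$ and $M\in\K$ we have
\[ s(M)=\sup\{i\mid H^iM\notin\N_s\}. \]
\end{lemma}

\begin{proof}
Lemma \ref{reduction}, with $\omega$ the identity, gives the inequality $\leq$. For the other inequality we show, by descending induction on $m$, that $s(M)<m$ implies $H^iM\in\N_s$ for all $i\geq m$. This is clear for large $m$.

Suppose $s(M)<m$. By induction $\tau^{>m}M\in\T_{\N_s}$. Lemma \ref{reduction} gives an $(m+1)$-reduction $P\to\one$ whose cone $E$ satisfies $s(E)<0$. Then $\delta(H^0E)<0$, so $H^0E\in\N_s$ by Lemma \ref{finite}. The object $E\otimes M$ is an iterated extension of
\[ H^0E\otimes M,\qquad \tau^{<0}E\otimes\tau^{>m}M,\qquad \tau^{<0}E\otimes\tau^{\leq m}M. \]
The first two lie in $\T_{\N_s}$ and the third lies in $\T^{\leq m-1}$. Hence $H^m(E\otimes M)\in\N_s$.

Choose a factorization $P\otimes M\to M'\to M$ with $M'\in\K^{\leq m}$, and let $F$ be the image of $H^mM'$ in $H^mM$. Then $F$ is finite. The quotient $H^mM/F$ is a subquotient of $H^m(E\otimes M)$, so it lies in $\N_s$.

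The object $\tau^{>m}M$ is bounded with cohomology in $\N_s$, so $\delta(\tau^{>m}M)=-\infty$. From $s(M)<m$ we therefore get $\delta(\tau^{\leq m}M)<m$, and then $\delta(H^mM)<0$. Since $H^mM/F\in\N_s$, it follows that $\delta(F)<0$. Lemma \ref{finite} gives $F\in\N_s$, and so $H^mM\in\N_s$.
\end{proof}

\begin{proposition}\label{fitting}
Let $\T$ be locally cellular. For every $M\in\K$ and $m\in\Z$ there is $E\in\K^{\leq0}$ with $\Supp^{\geq m}(M)=V(E)$.
\end{proposition}

\begin{proof}
By Proposition \ref{onto} and Lemmas \ref{reduction} and \ref{cohomological}, we have $s(M)<m$ if and only if $s(E)<0$ for the cone $E$ of some $m$-reduction of $M$. So $\Supp^{\geq m}(M)$ is the intersection of the sets $V(E)$ over these cones. All these sets are open and closed in the patch topology. By compactness, finitely many cones $E_1,\dots,E_r$ suffice. Take $E=E_1\otimes\dots\otimes E_r$.
\end{proof}

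\subsection{The classification theorem for locally cellular categories}
Let $\T$ be locally cellular. The sets $V(E)$ are closed under finite unions and intersections, since
\[ V(E\oplus E')=V(E)\cup V(E'),\qquad V(E\otimes E')=V(E)\cap V(E'). \]
They separate points by Proposition \ref{fitting}. We take them as a basis of closed sets for a topology on $\Val(\T)$, and topological terms refer to this topology unless we say ``patch''. By \cite[Proposition 7]{Hoc69}, $\Val(\T)$ is a spectral space. Its quasi-compact open subsets are the complements of the $V(E)$. Thus a \emph{Thomason subset} is a union of sets $V(E)$.

A \emph{Thomason filtration} is a decreasing sequence $\phi=(\phi(i))_{i\in\Z}$ of Thomason subsets. We say that $M\in\K$ is \emph{bounded by $\phi$ at $s$} if $s\in\phi(i)$ for all integers $i\leq s(M)$. We say that it is \emph{bounded by $\phi$} if this holds at every $s$.

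\begin{definition}
A thick ideal $\I\subset\K$ and a Thomason filtration $\phi$ of $\Val(\T)$ are \emph{compatible} if they satisfy the following conditions:
\begin{itemize}
\item[(c1)] every object of $\I$ has a shift that is bounded by $\phi$;
\item[(c2)] for every $i$ and every $s\in\phi(i)$, some $N\in\I$ satisfies $s(N)\geq i$ and is bounded by $\phi$ at every point of $\overline{\{s\}}$.
\end{itemize}
\end{definition}

For a compactly generated $\otimes$-aisle $\U$, put
\[ \I_\U=\tideal{\U\cap\K},\qquad \phi_\U(i)=\bigcup_{M\in\U\cap\K}\Supp^{\geq i}(M). \]
For a compatible pair, let $\U_{\I,\phi}$ be the aisle generated by the objects of $\I$ that are bounded by $\phi$.

\begin{theorem}\label{classification}
Let $\T$ be locally cellular. The maps
\[ \U\longmapsto(\I_\U,\phi_\U),\qquad (\I,\phi)\longmapsto\U_{\I,\phi} \]
are mutually inverse, inclusion preserving bijections between the compactly generated $\otimes$-aisles of $\T$ and the compatible pairs.
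\end{theorem}

\begin{proof}
By Proposition \ref{fitting}, $\phi_\U$ is a Thomason filtration. The pair $(\I_\U,\phi_\U)$ satisfies (c1) by Lemma \ref{basic}, and (c2) by its definition. Theorem \ref{criterion} says that a compact object lies in $\U$ if and only if it lies in $\I_\U$ and is bounded by $\phi_\U$. Hence $\U=\U_{\I_\U,\phi_\U}$.

Conversely, let $(\I,\phi)$ be compatible and put $\U=\U_{\I,\phi}$. The objects of $\I$ bounded by $\phi$ form a thick preaisle stable under tensoring with $\K^{\leq0}$. So $\U$ is a $\otimes$-aisle, and these are its compact objects. Thus $\phi_\U(i)\subset\phi(i)$ for all $i$, and $\I_\U=\I$ by (c1).

It remains to show that every $s\in\phi(i)$ lies in $\phi_\U(i)$. Choose $N$ as in (c2). The set
\[ B=\bigcup_{j\geq i}\bigl(\Supp^{\geq j}(N)\setminus\phi(j)\bigr) \]
is patch closed, since only finitely many terms are nonempty. It does not meet $\overline{\{s\}}$, which is the intersection of the sets $V(E)$ containing $s$. By compactness and Proposition \ref{fitting}, there is $E\in\K^{\leq0}$ with
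\[ s\in V(E)\subset\Supp^{\geq i}(N)\setminus B. \]
Then $N$ is bounded by $\phi$ at every point of $V(E)$.

By (c1), choose $n\geq1$ such that $N[n]$ is bounded by $\phi$. Put $M=N\otimes E^{\otimes n}\in\I$. For $s'\in V(E)$ we have $s'(M)=s'(N)$, and for $s'\notin V(E)$ we have $s'(M)\leq s'(N[n])$. So $M$ is bounded by $\phi$ and lies in $\U$. Since $s(M)\geq i$, we get $s\in\phi_\U(i)$.
\end{proof}

In many categories compatibility takes a simpler form. Call $N\in\K$ \emph{level} if $s(N)\in\{0,-\infty\}$ for all $s$. Put
\[ \Supp\I=\{s\in\Val(\T)\mid s(N)\neq-\infty\text{ for some }N\in\I\}. \]

\begin{corollary}\label{level}
If the ideal $\I$ is generated by level objects, then $(\I,\phi)$ is compatible if and only if $\bigcup_i\phi(i)=\Supp\I$.
\end{corollary}

\begin{proof}
Conditions (c1) and (c2) give the two inclusions. Conversely, assume the equality. For a level generator $N$, the patch compact set $\Supp^{\geq0}(N)$ is covered by the nested patch open sets $\phi(i)$. So it lies in one $\phi(a)$, and $N[-a]$ is bounded by $\phi$. The objects with a shift bounded by $\phi$ form a thick ideal, so (c1) holds. If $s\in\phi(i)$, then $s(N)=0$ for some level generator $N$. Since $\overline{\{s\}}\subset\phi(i)$, the object $N[-i]$ satisfies (c2).
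\end{proof}

\begin{remark}
Let $X$ be a Noetherian scheme, with the standard t-structure on $\mathbf D_{\mathrm{qc}}(X)$. Restriction to a finite affine cover is a fibre functor. Proposition \ref{onto} and Theorem \ref{fields}(3) below identify the space of valuations with $X$. Thick ideals are determined by their supports \cite{Tho97}, and they are generated by level objects by \cite[Lemma 4.10]{DS23}. So $\phi$ determines $\I$, and we recover \cite[Theorem 4.11]{DS23}.
\end{remark}

\section{Ring spectra and representations}

\subsection{Valuations of commutative ring spectra}
Let $A$ be an $\mathbb E_\infty$-ring. We give $\Mod_A$ the connective part generated by $A$, and write $\Val(A)$ for its space of valuations. This category is cellular and every aisle is a $\otimes$-aisle. So Theorem \ref{classification} classifies \emph{all} compactly generated t-structures on $\Mod_A$. For an $\mathbb E_\infty$-map $A\to B$ to a coconnective field, put
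\[ s_B(M)=\sup\{n\mid\pi_n(M^\vee\otimes_AB)\neq0\}. \]

\begin{theorem}\label{fields}
Let $A$ be an $\mathbb E_\infty$-ring.
\begin{itemize}
\item[(1)] The valuations of $\Mod_A$ are exactly the functions $s_B$.
\item[(2)] If $A$ is a $\Q$-algebra, every valuation is $s_k$ for a map $A\to k$ to an ordinary field.
\item[(3)] If $A$ is connective, then $\Val(A)=\Spec\pi_0A$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B$ be a coconnective field. Then $B$ lies in the standard heart of $\Mod_B$. A nonzero subobject $F\subset B$ receives a nonzero map from $B$, since otherwise $F$ would lie in the coaisle. The composite $B\to F\to B$ is nonzero, hence invertible. So $B$ is simple. Proposition \ref{simple}, with $M=\Sigma=B$, shows that $s_B$ is a valuation of $\Mod_B$. It pulls back to a valuation of $\Mod_A$ along any map $A\to B$. The category $\C$ attached to $\Sigma=B$ consists of the perfect $B$-modules, so Lemma \ref{unique} shows that $s_B$ is the only valuation of $\Mod_B$. Consequently, for maps $A\to B\to B'$ to coconnective fields, we have $s_B=s_{B'}$.

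Now let $s\in\Val(A)$. The aisle $\U_s$ contains $\one$ and is closed under tensor products. So its heart is symmetric monoidal, with right exact tensor product, and its inclusion into $\Mod_A$ is lax symmetric monoidal \cite[2.2.1.10]{HA}. The residue object $\Sigma_s$ is a quotient of the unit of this heart, so it is a commutative algebra there. Hence $B=\Sigma_s$ is an $\mathbb E_\infty$-algebra over $A$.

For $n>0$ we have $\pi_nB=\Hom(A[n],\Sigma_s)=0$. Multiplication by a nonzero element of $\pi_0B$ is a nonzero endomorphism of a simple object, so it is invertible. Thus $B$ is a coconnective field. Since $h(\one,\Sigma_s)=0$, Propositions \ref{simple} and \ref{residue} give
\[ s(M)=h(M,\Sigma_s)=s_B(M). \]
This proves (1).

The connective cover of $B$ is the field $k=\pi_0B$. If $k$ has characteristic zero, the $k$-algebra $B$ has a Sullivan model with generators in positive cohomological degrees, and hence a map $B\to k$; see \cite[\S4.1]{DAG8}. This gives (2).

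If $A$ is connective, then $A\to B$ factors through $k$. So $s=s_{k(\mathfrak p)}$ for a prime $\mathfrak p$ of $\pi_0A$. Cones of elements of $\pi_0A$ distinguish these valuations. For a connective perfect module $E$, the set $V(E)$ is the support of the finitely presented module $\pi_0E$. So the two topologies agree, which gives (3).
\end{proof}

\begin{example}
Let $R$ be a Noetherian $\Q$-algebra and $A=R[x_1,\dots,x_n]$, with zero differential. Suppose the $x_j$ have nonzero even degrees, of either sign. Every map from $A$ to an ordinary field factors through $R$, so $\Val(A)=\Spec R$.

By \cite{BIK11a}, the thick subcategories of perfect modules correspond to the specialization closed subsets $Z$ of the homogeneous spectrum of $A$. They are generated by Koszul objects, and these are level up to a shift. So the compactly generated t-structures on $\Mod_A$ correspond to the pairs $(Z,\phi)$, where $\phi$ is a Thomason filtration of $\Spec R=V(x_1,\dots,x_n)$ with
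\[ \bigcup_i\phi(i)=Z\cap\Spec R. \]
For $A=\Q[x,y]$ with degrees $2$ and $-2$, the space $\Val(A)$ is a point. It is neither the Balmer spectrum nor the spectrum of $\pi_0A=\Q[xy]$.
\end{example}

\begin{example}\label{groups}
Let $k$ be a field. Let $\K$ be the category of perfect modules over the cochain algebra $C^*(Y;k)$ of a connected space $Y$. Alternatively, let $\K$ be the bounded derived category of finite-dimensional representations of an affine group scheme over $k$, with its usual connective part. Put $\T=\mathrm{Ind}(\K)$.

In the first case $C^*(Y;k)$ is a coconnective field. In the second case the forgetful functor to $\mathbf D(k)$ is a fibre functor. In both cases $\Val(\T)$ is a point by Lemma \ref{unique}, and every nonzero compact object is level up to a shift. So the nonzero compactly generated $\otimes$-aisles are exactly those generated by $\I\cap\K^{\leq n}$, for a nonzero thick ideal $\I$ and $n\in\Z\cup\{+\infty\}$. Different pairs $(\I,n)$ give different aisles.
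\end{example}

\subsection{Tensor telescope conjecture for finite groups}
A t-structure is \emph{homotopically smashing} if its coaisle is closed under filtered colimits. Hrbek and Nakamura \cite{HN21} proved that over a commutative Noetherian ring every such t-structure is compactly generated, and \cite{DS23} treats tensor t-structures on separated Noetherian schemes. For a finite group $G$, the category $\T$ of Example \ref{groups} is $\mathbf K(\mathrm{Inj}\,kG)$. It is stratified with Noetherian spectrum \cite{BIK11b}, so its smashing tensor ideals are compactly generated \cite[Theorem 9.11]{BHS23}. We extend this to t-structures.

\begin{theorem}
For a finite group $G$, every homotopically smashing tensor t-structure on $\mathbf K(\mathrm{Inj}\,kG)$ is compactly generated.
\end{theorem}

\begin{proof}
Let $\U$ be the aisle and $\V=\U^\perp$. By \cite[1.4.4.13]{HA}, $\U$ is generated by a set. The localizing subcategory $\mathrm{Loc}(\U)$ is a tensor ideal, and its right orthogonal $\bigcap_j\V[-j]$ is closed under coproducts. So it is smashing, and $\mathrm{Loc}(\U)=\mathrm{Loc}(\I)$ for a thick ideal $\I\subset\K$.

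Every $N\in\I$ has a shift in $\U$. Otherwise there are $X_j\in\V[-j]$ with $\Hom(N,X_j)\neq0$ for all $j\geq0$. Then $\varinjlim_m\prod_{j\geq m}X_j$ lies in $\bigcap_j\V[-j]$ and receives a nonzero map from $N$, which is impossible.

Put $n=\sup\{i\mid H^iY\neq0\text{ for some }Y\in\U\}$. Let $X\in\V$ and suppose $H^jX\neq0$. The object $kG\otimes X$ lies in $\V$ and has $kG[-j]$ as a direct summand. Since $\Hom(Y,kG[-i])$ is dual to $H^iY$, we get $H^iY=0$ for all $Y\in\U$ and $i\geq j$. Hence $j>n$.

Now let $N\in\I\cap\K^{\leq0}$ and $X\in\V$. The object $N^\vee\otimes X$ lies in $\V$, and it is bounded below because $N$ has a shift in $\U$. So it lies in $\T^{>i}$ for every integer $i\leq n$. This proves $\I\cap\K^{\leq i}\subset\U$ for all such $i$. If $n=+\infty$, then $\U=\mathrm{Loc}(\I)$. If $n=-\infty$, the objects of $\I$ have no cohomology, so $\I=0$ and $\U=0$. In the remaining case we shift so that $n=0$. Then $\U\subset\T^{\leq0}$, and $\U$ contains $\U_0=\taisle{\I\cap\K^{\leq0}}$.

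Choose $N\in\I\cap\K^{\leq0}$ with $H^0N\neq0$. The cone $C$ of the evaluation $N\otimes(H^0N)^\vee\to\one$ lies in $\K^{\leq-1}$, and the fibre of $\one\to C^{\otimes m}$ lies in $\U_0$ for every $m$. Let $Y\in\U$, and let $Y\to Y'$ be its truncation with $Y'\in\U_0^\perp$. Since $Y\in\T^{\leq0}$, this map factors through $C^{\otimes m}\otimes Y$ for every $m$.

For $Z\in\I$, any map $Z\to C^{\otimes m}\otimes Y$ factors through $Z\otimes Z^\vee\otimes C^{\otimes m}\otimes Y$, which lies in $\U_0$ for large $m$. So every composite $Z\to Y\to Y'$ vanishes. Write $Y$ as a filtered colimit of objects $Z_\alpha\in\I$. Then $Y'$ is the filtered colimit of their truncations $Z'_\alpha\in\U_0^\perp$, and each map $Z_\alpha'\to Y'$ is zero. Hence every map from a compact object to $Y'$ is zero. Thus $Y'=0$ and $\U=\U_0$.
\end{proof}

\end{document}
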